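\documentclass[10pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\frakp}{\mathfrak{p}}
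\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\hgt}{\operatorname{ht}}

\title[The $p$-adic Birch and Swinnerton-Dyer conjecture in large rank]{The $p$-adic Birch and Swinnerton-Dyer conjecture\\ over CM fields in arbitrarily large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $p$. Let $K$ be an imaginary multiquadratic field such that the twists of $E$ by the characters of $K$ have analytic rank at most $1$; the rank of $E(K)$ is then typically half the degree of $K$. Under residual and local conditions, we prove the exact leading term formula of Disegni's multi-variable $p$-adic Birch and Swinnerton-Dyer conjecture for $E_K$. When the rank is at least $64$ and a sign condition holds, we also prove that the $p$-adic regulator is non-zero, so that the $p$-adic $L$-function vanishes to order exactly the rank.

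For the non-CM curve of conductor $43$ and each $m\geq 6$, this gives infinitely many fields over which the rank is $2^m$ and the whole conjecture holds for a set of primes of density $1-2^{-m}$. The non-vanishing of cyclotomic heights is neither assumed nor proved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $p$-adic Birch and Swinnerton-Dyer conjecture of Mazur--Tate--Teitelbaum \cite{mtt} makes two predictions for an elliptic curve of rank $r$ with good ordinary reduction. The first is a formula for the Taylor coefficient of degree $r$ of the $p$-adic $L$-function. The second is that this coefficient is not zero. Disegni \cite{dis} extended the conjecture to number fields, where the $p$-adic $L$-function has several variables, and proved the formula for base changes to imaginary quadratic fields when $r\leq 1$.

In higher rank, Iwasawa theory by itself gives the formula only up to a unit. The second prediction is a theorem of Bertrand \cite{be82} for CM curves over $\Q$ of rank one. For a given curve of positive rank without CM, it is usually checked by computation, one prime at a time.

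In this paper we prove both predictions in families of arbitrarily large rank. The non-cyclotomic variables are what makes the second one accessible.

\subsection{The conjecture}\label{sec:conj}
Fix a prime $p\geq5$ and embeddings of $\Qb$ into $\C$ and $\Qb_p$. Let $K$ be a number field in which $p$ is unramified, with discriminant $D_K$, and let $\Gamma_K$ be the Galois group of the compositum of its $\Z_p$-extensions. Let $A/K$ be an elliptic curve with good ordinary reduction at every $\frakp\mid p$, with unit roots $\alpha_\frakp$ and N\'eron period $\Omega_A$.

The $p$-adic $L$-function, when it exists, is the element $L_p(A)\in\Z_p[[\Gamma_K]]\otimes L$, for a finite extension $L/\Q_p$, such that
\begin{equation}\label{interp}
L_p(A)(\phi)=\prod_{\frakp\mid p}e_\frakp(\phi)\cdot\frac{L(A,\phi,1)}{|D_K|^{-1/2}\Omega_A}
\end{equation}
for all characters $\phi$ of $\Gamma_K$ of finite order. The local factors are the usual ones:\footnote{In the arXiv version of \cite{dis}, the first occurrence of $\alpha_\frakp^{-1}$ is printed as $\alpha_\frakp$.}
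\[
e_\frakp(\phi)=
\begin{cases}
(1-\alpha_\frakp^{-1}\phi(\frakp))(1-\alpha_\frakp^{-1}\phi(\frakp)^{-1})&\text{if $\phi_\frakp$ is unramified,}\\[2pt]
\alpha_\frakp^{-j}\sum_{x\in(\OO_K/\frakp^j)^\times}\phi_\frakp(x/p^j)\,e^{2\pi i\,\mathrm{Tr}_{K_\frakp/\Q_p}(x)/p^j}&\text{if $\phi_\frakp$ has conductor $\frakp^j$, $j\geq1$.}
\end{cases}
\]
If $L_p(A)$ lies in the $r$-th power of the augmentation ideal, we say that it vanishes at $\one$ to order at least $r$. We then write ${\rm d}^rL_p(A,\one)\in\Sym^r\Gamma_K\otimes L$ for its class modulo the next power.

Let $h\colon A(K)\times A(K)\to\Gamma_K\otimes\Q_p$ be the canonical $p$-adic height pairing, normalised as in \cite{dis,nek}. Let $h_{\rm NT}$ be the N\'eron--Tate pairing relative to $K$. For a basis $P_1,\dots,P_r$ of $A(K)_\Q$, put
\[
R_p(A)=\det h(P_i,P_j)\in\Sym^r\Gamma_K\otimes\Q_p,\qquad
L^*_{\rm alg}(A,1)=\frac{L^{(r)}(A,1)}{r!\,|D_K|^{-1/2}\,\Omega_A\det h_{\rm NT}(P_i,P_j)}.
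\]
A change of basis multiplies these by reciprocal rational numbers.

\begin{conj}[${\rm BSD}_p$, {\cite[\S1.1]{dis}}]
Suppose that $L_p(A)$ exists, that $\ord_{s=1}L(A,s)$ equals the rank $r$ of $A(K)$, and that $L^*_{\rm alg}(A,1)\in\Q^\times$.
\begin{enumerate}
\item The group $\Sha(A)[p^\infty]$ is finite, $L_p(A)$ vanishes at $\one$ to order at least $r$, and
\begin{equation}\label{main}
{\rm d}^rL_p(A,\one)=\prod_{\frakp\mid p}(1-\alpha_\frakp^{-1})^2\cdot L^*_{\rm alg}(A,1)\cdot R_p(A).
\end{equation}
\item The regulator $R_p(A)$ is non-zero, so the order of vanishing is exactly $r$.
\end{enumerate}
\end{conj}

\subsection{Results}\label{sec:results}
The following notation is used throughout. Let $E/\Q$ be an elliptic curve of conductor $N$ and root number $w$, with good ordinary reduction at $p$. Let $K$ be an imaginary compositum of quadratic fields, of degree $n\geq4$, with $D_K$ prime to $Np$. Put $A=E_K$ and $G=\Gal(K/\Q)$. Let $c\in G$ be complex conjugation, $F$ its fixed field, and $\Fr_N\in G$ the Artin symbol of $N$. The group $\Gamma_K$ has rank $n/2+1$.

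Each character $\chi$ of $G$ defines a quadratic twist $E_\chi$, and $L(A,s)=\prod_\chi L(E_\chi,s)$. We call $K$ \emph{minimal} for $E$ if every factor vanishes to order at most $1$ at $s=1$. The root number of $E_\chi$ is $\chi(-N)w$. So for minimal $K$, the factors that vanish are indexed by
\begin{equation}\label{X}
\X=\{\chi:\ \chi(c\,\Fr_N)=-w\}.
\end{equation}
By Gross--Zagier and Kolyvagin \cite{gz,koly}, $\Sha(A)$ is then finite, $L^*_{\rm alg}(A,1)$ is rational, and $A(K)_\Q$ has a basis $(P_\chi)_{\chi\in\X}$ with $P_\chi$ in the $\chi$-eigenspace. Thus the rank and the analytic rank of $A$ both equal
\[
r=|\X|\in\{0,\ n/2,\ n\},
\]
and $r=n/2$ unless $\Fr_N=c$. In particular $r$ is even.

Our first theorem uses a divisibility of Wan, which requires the following conditions.

\begin{hypo}[W]\
\begin{enumerate}
\item The map $\Gal(\Qb/\Q)\to{\rm Aut}\,E[p]$ is surjective, and $q^4\not\equiv1\pmod p$ for every prime $q$ with $q^2\mid N$.
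\item Every prime of $F$ dividing $pD_F$ splits in $K$, and some finite prime of $F$ ramifies in $K$.
\item If $q\mid N$ and $\Fr_q=c$, then $q^2\nmid N$ and $E[p]$ is ramified at $q$.
\end{enumerate}
\end{hypo}

\begin{theoA}\label{A}
Suppose that $K$ is minimal for $E$ and that {\rm(W)} holds. Then $L_p(A)$ exists and part {\rm(1)} of Conjecture $({\rm BSD}_p)$ holds for $A$.
\end{theoA}

\begin{theoA}\label{B}
Suppose that $K$ is minimal for $E$, that $\Fr_N\neq1$, and that $r\geq64$. Then $R_p(A)\neq0$. Hence, if {\rm(W)} also holds, the whole of Conjecture $({\rm BSD}_p)$ holds for $A$, and
\[
\ord_{\phi=\one}L_p(A)=\operatorname{rk}A(K)=\ord_{s=1}L(A,s).
\]
\end{theoA}

\subsubsection*{The shape of the formula}
Take $n=r=4$, and list the two even characters first. The space $\Gamma_K\otimes\Q_p$ has a cyclotomic coordinate $s$, and coordinates $t,u$ belonging to the two odd characters. Then
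\begin{equation}\label{shape}
R_p(A)=\det\begin{pmatrix}
sa_1&0&tb_1&ub_2\\ 0&sa_2&ub_3&tb_4\\ tb_1&ub_3&sa_3&0\\ ub_2&tb_4&0&sa_4
\end{pmatrix}.
\end{equation}
The $a_i$ are cyclotomic heights of Heegner points, and each $b_i$ pairs Heegner points on two different twists. The factorisation of $L(A,s)$ and the $p$-adic Gross--Zagier formula account for the coefficient of $s^4$. Theorem \ref{A} gives all the other coefficients as well.

\subsubsection*{An explicit family}
Let $E$ be the curve $y^2+y=x^3+x^2$, of conductor $43$. Let $\mathscr S$ be the set of primes $q\nmid86$ that split in $\Q(\sqrt{-7})$ and for which $|E(\mathbf F_q)|$ is odd.

\begin{theoA}\label{Cthm}
Let $m\geq6$. There are infinitely many choices of distinct $q_1,\dots,q_m\in\mathscr S$ such that $q_i\equiv1\pmod4$ for $i<m$, $q_m\equiv3\pmod4$, and $q_m$ is a square modulo $q_1\cdots q_{m-1}$. For any such choice let
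\[
K=\Q(\sqrt{q_1},\dots,\sqrt{q_{m-1}},\sqrt{-q_m}).
\]
Then $E(K)$ has rank $2^m$. Both parts of Conjecture $({\rm BSD}_p)$ hold for $E_K$ at every ordinary prime $p\nmid 6\cdot43\,D_K$ with $\Fr_p\neq c$. These primes have density $1-2^{-m}$.
\end{theoA}

\subsubsection*{Outline of proofs}
We work in the local ring of the Iwasawa algebra at the trivial character. There the Selmer complex is an $r\times r$ matrix whose linear part is the height pairing, and Wan's theorem says that $L_p(A)$ divides its determinant (\S\ref{sec:found}). Theorem \ref{A} amounts to evaluating the quotient at $\one$, which can be done on the cyclotomic line. We do not know the order to which the two functions vanish on that line. We therefore compute their ratio from Kato's classes and Perrin-Riou's formula for their logarithms (\S\ref{sec:Q}).

Theorem \ref{B} is proved in \S\ref{sec:anti}. A transcendence argument shows that each row of the height matrix has at most four accidental zeros. This alone does not make the determinant non-zero, as antisymmetric matrices of odd size show. However, on the plane spanned by two suitable odd characters, the determinant is a product of expressions $(t^2b_1b_4-u^2b_2b_3)^2$, as in \eqref{shape}. The number of such planes grows quadratically with $r$, while the number spoiled by zeros grows only linearly. Theorems \ref{A} and \ref{Cthm} are deduced in \S\ref{sec:end}.

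\subsection{Miscellaneous remarks}

\subsubsection*{What is not proved}
Our large ranks come from many simple zeros. We say nothing about curves of rank at least $2$ over $\Q$. Nor do we prove Schneider's conjecture \cite{schneider} that the cyclotomic height is non-degenerate. If $\Fr_N=1$, the characters in $\X$ all have the same parity and $R_p(A)$ is the product of the cyclotomic heights of the $P_\chi$. So removing the sign condition from Theorem \ref{B} is equivalent to proving Schneider's conjecture for these twists.

\subsubsection*{On the inputs}
The exact constant in Perrin-Riou's formula is taken from the preprint \cite{bps}. It is needed only when some $P_\chi$ has cyclotomic height zero. Without it, the published version of the formula \cite{bdv} still gives \eqref{main} up to a non-zero rational number, and all our statements on orders of vanishing are unchanged. See Remark \ref{without}.

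\subsubsection*{Earlier work}
The expression of leading terms of characteristic series by heights goes back to Schneider and Perrin-Riou; we use Nekov\'a\v r's form of it \cite{nek}. For the anticyclotomic conjectures of Bertolini--Darmon \cite{bd} and their variants, it gives formulas up to a unit \cite{ac,sano}. Combining an Eisenstein divisibility in several variables with Kato's work on the cyclotomic line is an idea of Skinner--Urban \cite{su}. The use of Perrin-Riou's formula to remove the ambiguity of a unit is close to the point of view of Burns--Kurihara--Sano \cite{bks}. Determinants of logarithms of Heegner points over multiquadratic fields occur in work of Fornea--Gehrmann \cite{fg}, at primes of multiplicative reduction. Proposition \ref{trans} is an instance of the classical theorems on one-parameter subgroups of algebraic groups \cite{lang,wald}; we give a direct proof.

\subsubsection*{Other curves}
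Minimality should be the typical case. A recent preprint \cite{oai} announces that, for every elliptic curve over $\Q$, a set of quadratic twists of density one has analytic rank at most $1$. Granting this, a minimal field stays minimal after adjoining $\sqrt D$ for almost every $D$. Our theorems then apply in arbitrarily large rank to every $E$ of analytic rank at most $1$ that satisfies (W)(1) and has a multiplicative prime at which $E[p]$ ramifies (Remark \ref{other}). Theorem \ref{Cthm} does not use \cite{oai}.

\section{Foundations}\label{sec:found}

\subsection{Selmer complexes at the trivial character}\label{sec:selmer}
Let $k$ be $\Q$ or $K$. Let $B/k$ be an elliptic curve with good ordinary reduction above $p$, and let $\Gamma$ be a $\Z_p$-free quotient of $\Gamma_k$. Let $\OO_\Gamma$ be the localisation of $\Z_p[[\Gamma]]$ at the augmentation ideal. It is a regular local ring with residue field $\Q_p$, and its maximal ideal satisfies $\frakm^j/\frakm^{j+1}=\Sym^j\Gamma\otimes\Q_p$. Orders of vanishing and leading terms at $\one$ can be computed in $\OO_\Gamma\otimes L$.

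Put $V=V_pB$, and let $V_\frakp^-$ be its unramified quotient at $\frakp\mid p$. Let $G_\Sigma$ be the Galois group of the maximal extension of $k$ unramified outside a finite set $\Sigma$ containing the bad places and those above $pD_K\infty$. We write $\RG(G_\Sigma,\mathbf V)$ and $\RG(k_v,\mathbf V)$ for the Iwasawa cohomology complexes of $T_pB$ along $\Gamma$, tensored with $\OO_\Gamma$, and similarly for $V_\frakp^-$. These complexes are perfect and commute with passage to quotients of $\Gamma$. Put
\begin{equation}\label{cone}
C(B,\Gamma)={\rm Cone}\Bigl(\RG(G_\Sigma,\mathbf V)\longrightarrow\bigoplus_{\frakp\mid p}\RG(k_\frakp,\mathbf V_\frakp^-)\Bigr)[-1].
\end{equation}
For a finite place $v\nmid p$ we have $H^0(k_v,V)=0$. Local duality and the Euler characteristic formula give $\RG(k_v,V)=0$, and Nakayama's lemma gives $\RG(k_v,\mathbf V)=0$. So $C(B,\Gamma)$ is the localisation of the Selmer complex of \cite{nek}. We use the following facts from there.
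\begin{enumerate}
\item[(S1)] The reduction $\overline C$ of $C(B,\Gamma)$ modulo $\frakm$ has cohomology only in degrees $1$ and $2$. We have $H^1(\overline C)=H^1_f(k,V)$, and the Weil pairing induces a perfect pairing $\langle\,,\rangle_k\colon H^2(\overline C)\times H^1(\overline C)\to\Q_p$ (\S\S6.3, 9.6).
\item[(S2)] Let $\delta\colon H^1(\overline C)\to H^2(\overline C)\otimes\frakm/\frakm^2$ be the Bockstein map. The image of $h(x,y)$ in $\Gamma\otimes\Q_p$ is $\pm\langle\delta x,y\rangle_k$ (\S11.1).
\item[(S3)] $H^2(C(B,\Gamma))$ is the localisation of the Pontryagin dual of the ordinary Selmer group of $B[p^\infty]$ over the extension cut out by $\Gamma$ (\S\S8.9, 9.6).
\end{enumerate}
The usual variants of the Selmer group in (S3) differ by local terms. These vanish after localisation, because $\RG(k_v,V)=0$ for $v\nmid p$ and $\alpha_\frakp\neq1$. In \S\S\ref{sec:found}--\ref{sec:Q}, the symbol $\pm$ denotes a sign that depends only on conventions, and not on the curve.

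\begin{lemm}\label{Delta}
Suppose that $\Sha(B)[p^\infty]$ is finite, and let $P_1,\dots,P_\rho$ be a basis of $B(k)_\Q$. Then $C(B,\Gamma)$ is quasi-isomorphic to a complex $\Phi\colon\OO_\Gamma^\rho\to\OO_\Gamma^\rho$ in degrees $1$ and $2$, with $\Phi\equiv0\bmod\frakm$, whose standard bases reduce to $(P_i)$ and to its dual basis. The element $\Delta(B,\Gamma)=\det\Phi$ has the following properties.
\begin{enumerate}
\item It is well defined up to $1+\frakm$, and it is compatible with quotients of $\Gamma$.
\item It lies in $\frakm^\rho$, and $\Delta(B,\Gamma)\equiv(\pm1)^\rho\det h(P_i,P_j)\bmod\frakm^{\rho+1}$.
\item It generates the Fitting ideal of $H^2(C(B,\Gamma))$.
\end{enumerate}
\end{lemm}

\begin{proof}
A perfect complex over a local ring has a free model with differentials vanishing modulo $\frakm$, unique up to isomorphism. By (S1) this model has the stated form. Two choices of bases differ by matrices congruent to the identity, which gives (1). The Bockstein map of the model is $\Phi\bmod\frakm^2$, so (2) follows from (S2). Finally, $H^2$ is the cokernel of $\Phi$.
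\end{proof}

Since $p$ is odd, the natural map $\pi\colon\Gamma_K\to\Gamma_\Q$ is surjective. When $K$ is minimal, we use the basis $(P_\chi)$ to define $\Delta=\Delta(A,\Gamma_K)$. We also view $P_\chi$ as a basis of $E_\chi(\Q)_\Q$, and put $\Delta_\chi=\Delta(E_\chi,\Gamma_\Q)$. For $\chi\notin\X$ this means $\Delta_\chi=1$.

\begin{lemm}\label{algfact}
If $K$ is minimal, then $\pi(\Delta)=n^r\prod_\chi\Delta_\chi$ up to $1+\frakm$.
\end{lemm}

\begin{proof}
By Shapiro's lemma, restriction from $\Q$ to $K$ gives $\bigoplus_\chi C(E_\chi,\Gamma_\Q)\cong C(A,\Gamma_\Q)$. Distinct summands are orthogonal for $\langle\,,\rangle_K$. On each summand $\langle\,,\rangle_K=n\langle\,,\rangle_\Q$, because corestriction after restriction is multiplication by $n$. So the class dual to $P_\chi$ over $\Q$ restricts to $n$ times the class dual to $P_\chi$ over $K$. The matrix $\Phi$ for $(A,\Gamma_\Q)$ can therefore be taken diagonal, with entries $n\Delta_\chi$ for $\chi\in\X$.
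\end{proof}

\subsection{The $p$-adic $L$-function and Wan's divisibility}
The Weil restriction of $A$ is isogenous to $\prod_\chi E_\chi$. Hence
\[
\kappa=\frac{\prod_\chi\Omega_{E_\chi}}{|D_K|^{-1/2}\Omega_A}
\]
is a non-zero rational number. Let $\alpha$ be the unit root of $E$, so that $\chi(p)\alpha$ is that of $E_\chi$.

\begin{lemm}\label{anfact}
Suppose that the primes of $F$ above $p$ split in $K$. Then $L_p(A)$ exists, and
\[
\pi(L_p(A))=\kappa\prod_\chi L_p(E_\chi).
\]
\end{lemm}

\begin{proof}
Let $\phi$ be a character of $\Gamma_\Q$ of finite order. Then $L(A,\phi,1)=\prod_\chi L(E_\chi,\phi,1)$, and we claim that the local factors at $p$ match as well. This is clear if $p$ splits completely in $K$. Otherwise there are $n/2$ primes above $p$, each with $\alpha_\frakp=\alpha^2$, and $\chi(p)=1$ for exactly half of the $\chi$. For $\phi=\one$ the claim is the identity $1-\alpha^{-2}=(1-\alpha^{-1})(1+\alpha^{-1})$. For $\phi$ of conductor $p^j$ it is the Hasse--Davenport relation $\tau(\phi_p\circ{\rm N})=(-1)^j\tau(\phi_p)^2$ for the unramified quadratic extension of $\Q_p$.

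By \cite[Theorem A]{dis17}, there is an element satisfying \eqref{interp} with an automorphic period $\Omega$ in place of $|D_K|^{-1/2}\Omega_A$. By Rohrlich's theorem \cite{rohrlich}, $L(A,\phi,1)\neq0$ for some $\phi$ as above. The value at this $\phi$ shows that $\Omega/\prod_\chi\Omega_{E_\chi}$ is algebraic. Rescaling gives $L_p(A)$. The two sides of the asserted identity then agree at every $\phi$ of finite order.
\end{proof}

\begin{theo}[Wan]\label{wan}
Write $N\OO_F=\mathfrak n^+\mathfrak n^-$, where the primes dividing $\mathfrak n^+$ split in $K$ and those dividing $\mathfrak n^-$ are inert. Recall that $p\geq5$ is unramified in $F$, and assume the following.
\begin{enumerate}
\item[(a)] The primes dividing $pD_F$ split in $K$, and $K$ is not contained in the narrow Hilbert class field of $F$.
\item[(b)] $E[p]$ is absolutely irreducible over $K(\mu_p)$ and has a minimal modular lifting over $F$. There is no place $v$ of $F$ with ${\rm N}v\equiv-1\pmod p$ at which $E[p]$ is absolutely irreducible on the decomposition group and absolutely reducible on inertia.
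\item[(c)] The ideal $\mathfrak n^-$ is squarefree, its number of prime factors has the parity of $[F:\Q]$, and $E[p]$ ramifies at each of them.
\end{enumerate}
Then $L_p(A)$ divides, in $\Z_p[[\Gamma_K]]\otimes L$, the Fitting ideal of the dual ordinary Selmer group of $A[p^\infty]$ over the extension cut out by $\Gamma_K$.
\end{theo}

This is the weight two specialisation of \cite[Theorem 3]{wan}, which concerns the characteristic ideal over the Hida family of parallel weight. One specialises through Fitting ideals and the control theorem; see \cite[\S3]{bcs}, where this is written out for $[F:\Q]=2$. Wan's $p$-adic $L$-function \cite[Theorem 82]{wan} interpolates the same values as ours, and the two normalisations differ by a unit. By the functional equation, the ideal $(L_p(A))$ is stable under inversion on $\Gamma_K$. So the convention for the action of $\Gamma_K$ on the dual Selmer group does not matter.

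\begin{coro}\label{div}
If $K$ is minimal and {\rm(W)} holds, then $\Delta=g\,L_p(A)$ for some $g\in\OO_{\Gamma_K}\otimes L$.
\end{coro}

\begin{proof}
By (S3) and Lemma \ref{Delta}(3), it suffices to check the hypotheses of Theorem \ref{wan}. Condition (a) follows from (W)(2).

For (b), the field $K(\mu_p)$ is abelian over $\Q$, so the image of its absolute Galois group contains ${\rm SL}_2(\mathbf F_p)$. A minimal modular lifting exists over $\Q$ by level lowering \cite{ribet,diamond}. Its base change to the abelian field $F$ is still minimal, since $D_F$ is prime to $Np$. A place $v\nmid p$ at which $E[p]$ is absolutely irreducible lies over a prime $q$ with $q^2\mid N$. As ${\rm N}v$ is $q$ or $q^2$, (W)(1) gives ${\rm N}v\not\equiv-1\pmod p$.

For (c), the primes dividing $\mathfrak n^-$ are those above the $q\mid N$ with $\Fr_q=c$. Each such $q$ splits completely in $F$, whose degree $n/2$ is even. So (c) follows from (W)(3).
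\end{proof}

\section{Curves over $\Q$}\label{sec:Q}

In this section $B/\Q$ is a non-CM elliptic curve with good ordinary reduction at $p$, and $B[p]$ is absolutely irreducible. Let $\alpha_B$ be the unit root and $\beta_B=p/\alpha_B$. We use the notation of \S\ref{sec:selmer} with $\Gamma=\Gamma_\Q$.

\subsection{Kato's classes}
The line $H^1(\Q_p,V^-)$ is the quotient of $H^1(\Q_p,V)$ by $H^1_f(\Q_p,V)$. A N\'eron differential $\omega$ gives isomorphisms
\[
\exp^*_\omega\colon H^1(\Q_p,V^-)\to\Q_p,\qquad \log_\omega\colon H^1_f(\Q_p,V)\to\Q_p,
\]
and the local Tate pairing is $(e,x)_p=\pm\exp_\omega^*(e)\log_\omega(x)$.

\begin{theo}[Kato]\label{kato}
There are a class $\mathbf z\in H^1(G_\Sigma,\mathbf V)$ and an $\OO_\Gamma$-linear map $\Col\colon H^1(\Q_p,\mathbf V^-)\to\OO_\Gamma$ such that $\Col({\rm loc}_p\,\mathbf z)=L_p(B)$. Modulo $\frakm$, the map $\Col$ is
\[
(1-\alpha_B^{-1})(1-\beta_B^{-1})^{-1}\exp^*_\omega .
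\]
\end{theo}

See \cite[Theorems 12.5 and 16.6, \S17]{kato} and \cite[Appendix]{rubin}. Let $z\in H^1(G_\Sigma,V)$ be the reduction of $\mathbf z$. If $L(B,1)=0$, its localisation lies in $H^1_f(\Q_p,V)$. The next formula was conjectured by Perrin-Riou \cite{pr93}.

\begin{theo}[Bertolini--Darmon--Venerucci, B\"uy\"ukboduk--Pollack--Sasaki]\label{PR}
Suppose that $L(B,s)$ has a simple zero at $s=1$, and let $P$ be a basis of $B(\Q)_\Q$. Then
\[
\log_\omega(z)=\pm(1-\alpha_B^{-1})(1-\beta_B^{-1})\,\frac{L'(B,1)}{\Omega_B\,h_{\rm NT}(P,P)}\,\log_\omega(P)^2 .
\]
\end{theo}

Up to a non-zero rational factor this is \cite[Theorem A]{bdv}. With the constant it is the theorem on Perrin-Riou's conjecture in \cite[\S1.1.2]{bps}. We have written it for the principal polarisation of $B$.

\subsection{The ratio of the analytic and algebraic functions}

\begin{prop}\label{ratio}
Suppose that $\rho=\ord_{s=1}L(B,s)\leq1$, and fix a basis of $B(\Q)_\Q$. Then $\Delta(B,\Gamma_\Q)\neq0$, and $L_p(B)=U\cdot\Delta(B,\Gamma_\Q)$ for a unit $U\in\OO_{\Gamma_\Q}$ with
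\[
U(\one)=(\pm1)^\rho\,(1-\alpha_B^{-1})^2\,L^*_{\rm alg}(B,1).
\]
\end{prop}

\begin{proof}
For $\rho=0$ this is the interpolation formula. Let $\rho=1$, and let $P$ be the basis. Reducing \eqref{cone} modulo $\frakm$ gives an exact sequence
\[
0\to\Q_pP\to H^1(G_\Sigma,V)\to H^1(\Q_p,V^-)\xrightarrow{\ \partial\ }H^2(\overline C)\to H^2(G_\Sigma,V)\to0,
\]
in which $\langle\partial e,P\rangle_\Q=\pm(e,P)_p$. Since $P$ is not torsion, $\log_\omega(P)\neq0$. So $\partial$ is an isomorphism of lines, $H^1(G_\Sigma,V)=\Q_pP$, and $H^2(G_\Sigma,V)=0$.

Thus $\RG(G_\Sigma,V)$ and $\RG(\Q_p,V^-)$ are both lines in degree $1$. By Nakayama's lemma, $\RG(G_\Sigma,\mathbf V)$ and $\RG(\Q_p,\mathbf V^-)$ are free of rank one in degree $1$. Hence $C(B,\Gamma_\Q)$ is the complex
\[
{\rm loc}_p\colon H^1(G_\Sigma,\mathbf V)\longrightarrow H^1(\Q_p,\mathbf V^-).
\]
Choose a generator $\mathbf P$ of the source lifting $P$. Choose a generator $\mathbf e$ of the target whose reduction $e$ satisfies $\langle\partial e,P\rangle_\Q=1$, so that $\exp^*_\omega(e)=\pm1/\log_\omega(P)$. We may take $\Delta(B,\Gamma_\Q)$ to be defined by ${\rm loc}_p\,\mathbf P=\pm\Delta(B,\Gamma_\Q)\,\mathbf e$.

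Write $\mathbf z=\lambda\mathbf P$. Theorem \ref{kato} gives $L_p(B)=U\cdot\Delta(B,\Gamma_\Q)$ with $U=\pm\lambda\Col(\mathbf e)$, and
\[
U(\one)=\pm\frac{\log_\omega(z)}{\log_\omega(P)}\cdot\frac{1-\alpha_B^{-1}}{1-\beta_B^{-1}}\cdot\frac1{\log_\omega(P)} .
\]
By Theorem \ref{PR} this is the stated value, which is non-zero. Finally $L_p(B)\neq0$ by \cite{rohrlich}, so $\Delta(B,\Gamma_\Q)\neq0$.
\end{proof}

\begin{rema}\label{without}
The number $(1-\alpha_B^{-1})(1-\beta_B^{-1})$ is rational. So \cite{bdv} alone proves the proposition with $U(\one)$ determined up to $\Q^\times$. If $h(P,P)\neq0$, the exact value also follows from Lemma \ref{Delta}(2) and the $p$-adic Gross--Zagier formula of \cite{pr87}, in the form \cite[Theorem A]{dis}.
\end{rema}

\section{Anticyclotomic heights}\label{sec:anti}

In this section we prove that $R_p(A)\neq0$ under the hypotheses of Theorem \ref{B}. Hypothesis (W) is not used. We normalise the $p$-adic absolute value by $|p|=1/p$.

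\subsection{Heights and the sigma function}
Fix a minimal Weierstrass equation for $E$, with coordinates $x,y$ and invariant differential $\omega$. Let $T=-x/y$ be the parameter of the formal group, and let $\sigma\in T+T^2\Z_p[[T]]$ be the Mazur--Tate sigma function \cite{mt91}. It is an odd function on the formal group, it satisfies $|\sigma(P)|=|T(P)|$, and
\begin{equation}\label{sigma}
\frac{\sigma(P+Q)\,\sigma(P-Q)}{\sigma(P)^2\sigma(Q)^2}=x(Q)-x(P).
\end{equation}
Letting $Q$ tend to $P$ gives $\sigma(2P)/\sigma(P)^4=-x'(P)$, where $x'=dx/\omega$.

Let $\log_p$ be Iwasawa's logarithm, and let $\mathscr L=\log_p\Qb^\times$, a $\Q$-subspace of $\Qb_p$. The kernel of $\log_p$ on $\Qb_p^\times$ consists of algebraic numbers. So $\log_p a\in\mathscr L$ if and only if $a$ is algebraic.

For an algebraic point $P\neq0$ of the formal group put $s(P)=\log_p\sigma(P)\in\Qb_p/\mathscr L$, and put $s(0)=0$. By the two identities above, $s$ satisfies the parallelogram law. Every algebraic point has a multiple in the formal group, so $s$ extends to a quadratic form on $E(\Qb)_\Q$. Let
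\[
b(P,Q)=s(P+Q)-s(P)-s(Q)\in\Qb_p/\mathscr L
\]
be the associated bilinear form.

Let $\psi$ be an odd character of $G$. Each $g\in G$ gives a map $g\colon K\otimes\Q_p\to\Qb_p$ through the fixed embedding. Consider the homomorphism
\[
\lambda_\psi\colon(K\otimes\Q_p)^\times\to\Qb_p,\qquad \lambda_\psi(a)=\sum_{g\in G}\psi(g)\log_p(ga).
\]
It kills $\OO_K^\times$, because $\psi(c)=-1$ and $c\varepsilon/\varepsilon$ is a root of unity for every unit $\varepsilon$. The class group is finite, so the restriction of $\lambda_\psi$ to the local units extends uniquely to a continuous homomorphism on the id\`ele class group. We obtain $\ell_\psi\colon\Gamma_K\to\Qb_p$. By uniqueness, $\ell_\psi\circ g=\psi(g)\ell_\psi$. Put $h_\psi=\ell_\psi\circ h$.

\begin{lemm}\label{hb}
Let $P,Q\in A(K)_\Q$ lie in the eigenspaces for $\chi$ and $\chi'$.
\begin{enumerate}
\item If $\chi\chi'\neq\psi$, then $h_\psi(P,Q)=0$.
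\item If $\chi\chi'=\psi$ and $h_\psi(P,Q)=0$, then $b(P,Q)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The pairing $h$ is $G$-equivariant \cite[\S2.1]{dis}, which gives (1).

Let $a$ be a finite id\`ele. Some positive power of $a$ is the product of an element of $K^\times$ and a unit id\`ele. Hence $\ell_\psi(a)\equiv\lambda_\psi(a_p)\bmod\mathscr L$. Up to sign, the pairing $h$ is that of Schneider and of Mazur--Tate (\cite[\S11.3]{nek}, \cite{mt83}), and the latter is computed by $\sigma$ (\cite{mt91}, \cite[\S2]{mst}). Precisely, for non-zero $R$ in a subgroup of finite index of $A(K)$, the element $h(R,R)$ is $\pm2$ times the class of an id\`ele whose components above $p$ are the values $\sigma(R)$. Polarising, we get
\[
h_\psi(P,Q)\equiv\pm\sum_{g\in G}\psi(g)\,b(gP,gQ)\pmod{\mathscr L}.
\]
If $\chi\chi'=\psi$, the right side is $\pm n\,b(P,Q)$. This gives (2).
\end{proof}

\subsection{A transcendence bound}

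\begin{prop}\label{trans}
Let $P\in E(\Qb)_\Q$ be non-zero. Then the space $\{Q\in E(\Qb)_\Q:\ b(P,Q)=0\}$ has dimension at most $4$.
\end{prop}

\begin{proof}
Suppose that it contains independent points $Q_1,\dots,Q_5$. After passing to multiples, we may assume that $P$ and the $Q_i$ lie in the formal group and that $|T(Q_i)|\leq\varrho/p$, where $\varrho=|T(P)|/p$. For $a\in\Z^5$ put $Q_a=\sum a_iQ_i$ and $\|a\|=\max|a_i|$. All the $Q_a$ lie in the disc $|T|\leq\varrho/p$. Consider the function
\[
f(Q)=\frac{\sigma(P+Q)}{\sigma(P)\sigma(Q)}.
\]
On the closed disc $|T|\leq\varrho$ we have $|\sigma(P+Q)|=|\sigma(P)|$. So $1/f$ and $1/x$ are analytic and bounded by $1$ there. For $a\neq0$ the value $f(Q_a)$ is finite and non-zero. It is algebraic, because $b(P,Q_a)=0$.

\smallskip\noindent\emph{Step 1: the size of the values.}
Let $\hgt$ be the absolute logarithmic Weil height. Implied constants may depend on $E$, $p$, $P$ and the $Q_i$. We claim that the numbers $x(Q_a)$ and $f(Q_a)$, for $a\neq0$, lie in one number field $M$ and have height $O(\|a\|^2)$.

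For $x(Q_a)$, and also for $x(P+Q_a)$, this follows from the theory of the N\'eron--Tate height. By \eqref{sigma}, whenever $a'$, $a''$ and $a'\pm a''$ are non-zero,
\begin{equation}\label{rec}
f(Q_{a'+a''})\,f(Q_{a'-a''})=f(Q_{a'})^2\,\frac{x(Q_{a''})-x(P+Q_{a'})}{x(Q_{a''})-x(Q_{a'})}.
\end{equation}
Given $a$ with $\|a\|\geq5$, take $a'=\lfloor a/2\rfloor+(1,0,0,0,0)$ and $a''=a-a'$. These are non-zero, of norm at most $\|a\|/2+1$, and $0<\|a'-a''\|\leq2$. By induction, all the $f(Q_a)$ lie in the field $M$ generated by the coordinates of $P$ and the $Q_i$ and by the values $f(Q_a)$ with $\|a\|\leq4$.

Let $H_j$ be the largest height of an $f(Q_a)$ with $\|a\|\leq2^j+2$. Then \eqref{rec} gives $H_j\leq2H_{j-1}+O(4^j)$. Hence $H_j=O(4^j)$, as claimed.

\smallskip\noindent\emph{Step 2: $f$ is an algebraic function.}
For an integer $S\geq1$, let $\mathscr Q_S$ be the set of the $S^5$ points $Q_a$ with $1\leq a_i\leq S$. Fix a large integer $S_0$, and let $d$ be the least integer with $d^2\geq2[M:\Q]S_0^5$. By Siegel's lemma and Step 1, there is a non-zero $W\in\Z[X,Y]$, of degree less than $d$ in each variable and with coefficients of size $\exp O(dS_0^2)$, such that
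\[
\Xi=W(1/x,1/f)
\]
vanishes on $\mathscr Q_{S_0}$. The function $\Xi$ is analytic and bounded by $1$ on $|T|\leq\varrho$.

Suppose that $\Xi$ vanishes on $\mathscr Q_S$ for some $S\geq S_0$, and let $Q\in\mathscr Q_{S+1}$. Divide $\Xi$ by the linear factors belonging to these zeros and apply the maximum principle. This gives $|\Xi(Q)|\leq p^{-S^5}$. On the other hand $\Xi(Q)\in M$ has height $O(dS^2)=O(S^{9/2})$. If it were non-zero, the product formula would give $\log|\Xi(Q)|\geq-O(S^{9/2})$. For $S_0$ large this is impossible, so $\Xi(Q)=0$.

By induction, $\Xi$ has infinitely many zeros in a closed disc. So $\Xi=0$, and $f\in\C_p((T))$ is algebraic over the function field $\C_p(E)$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Take the logarithmic derivatives of \eqref{sigma} in $P$ and in $Q$, and add them. This shows that
\[
\frac{df}{f}=\Bigl(\gamma+\frac12\cdot\frac{x'-x'(P)}{x-x(P)}\Bigr)\,\omega
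\]
for a constant $\gamma\in\C_p$. The right side is a rational differential $\theta$ on $E$. Its only poles are simple ones at $-P$ and $0$, with residues $1$ and $-1$.

Let $j$ be the degree of $f$ over $\C_p(E)$, and let $\nu\in\C_p(E)^\times$ be its norm. Then $d\nu/\nu={\rm Tr}(df/f)=j\theta$. So the divisor of $\nu$ is $j(-P)-j(0)$, and $jP=0$. This is a contradiction.
\end{proof}

\subsection{Non-vanishing of the regulator}\label{sec:B}
Assume the hypotheses of Theorem \ref{B}, and let
\[
\Psi=\{\psi:\ \psi(c)=\psi(\Fr_N)=-1\}.
\]
Since $\Fr_N\neq1$, this set has $n/2$ elements if $\Fr_N=c$, and $n/4$ elements otherwise. As $r>0$, in both cases $|\Psi|=r/2$. By \eqref{X}, multiplication by any $\psi\in\Psi$ preserves $\X$.

For $\chi\in\X$ put
\[
Z_\chi=\{\psi\in\Psi:\ h_\psi(P_\chi,P_{\chi\psi})=0\}.
\]
The points $P_{\chi\psi}$ are linearly independent. So Lemma \ref{hb}(2) and Proposition \ref{trans} give $|Z_\chi|\leq4$. Therefore at most $6r$ two-element subsets of $\Psi$ lie in some $Z_\chi$. Since $r\geq64$,
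\[
\binom{r/2}{2}=\frac r4\Bigl(\frac r2-1\Bigr)>6r .
\]
So we can choose distinct $\psi,\psi'\in\Psi$ such that no $Z_\chi$ contains both.

Let $t,u$ be indeterminates. Under $t\ell_\psi+u\ell_{\psi'}$, the regulator $R_p(A)$ maps to the Gram determinant of $th_\psi+uh_{\psi'}$. We show that this polynomial is non-zero.

Partition $\X$ into cosets of the group $\langle\psi,\psi'\rangle$, of order $4$. By Lemma \ref{hb}(1), the Gram matrix is block diagonal for this partition. List a coset as $\chi,\ \chi\psi\psi',\ \chi\psi,\ \chi\psi'$. Its block is the matrix \eqref{shape} with $s=0$ and
\begin{align*}
b_1&=h_\psi(P_\chi,P_{\chi\psi}), & b_2&=h_{\psi'}(P_\chi,P_{\chi\psi'}),\\
b_3&=h_{\psi'}(P_{\chi\psi\psi'},P_{\chi\psi}), & b_4&=h_\psi(P_{\chi\psi\psi'},P_{\chi\psi'}).
\end{align*}
The determinant of the block is $(t^2b_1b_4-u^2b_2b_3)^2$.

If this is the zero polynomial, then one of $b_1,b_4$ vanishes and one of $b_2,b_3$ vanishes. In each of the four cases, the two vanishing pairings involve a common point $P_{\chi_0}$. Since $h$ is symmetric, $Z_{\chi_0}$ then contains both $\psi$ and $\psi'$, contrary to our choice. So every block has non-zero determinant, and $R_p(A)\neq0$. \qed

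\section{The conjecture over multiquadratic fields}\label{sec:end}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Assume that $K$ is minimal and that (W) holds. We saw in \S\ref{sec:results} that $\Sha(A)$ is finite, and $L_p(A)$ exists by Lemma \ref{anfact}. By Corollary \ref{div},
\[
\Delta=g\,L_p(A),\qquad g\in\OO_{\Gamma_K}\otimes L .
\]
By (W)(1), each $E_\chi$ is without CM and has absolutely irreducible $p$-torsion. So Proposition \ref{ratio} gives $L_p(E_\chi)=U_\chi\Delta_\chi$, with $U_\chi$ a unit and $\Delta_\chi\neq0$.

Apply $\pi$, and use Lemmas \ref{algfact} and \ref{anfact}. Up to a factor in $1+\frakm$, we get
\[
n^r\prod_\chi\Delta_\chi=\pi(g)\cdot\kappa\prod_\chi U_\chi\Delta_\chi .
\]
The ring $\OO_{\Gamma_\Q}\otimes L$ is a domain. So we may cancel $\prod_\chi\Delta_\chi$, whatever its order of vanishing, and then evaluate at $\one$. This shows that $g$ is a unit. Since $r$ is even, the signs in Proposition \ref{ratio} cancel, and
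\[
g(\one)^{-1}=\prod_\chi\bigl(1-\chi(p)\alpha^{-1}\bigr)^2\cdot\kappa\,n^{-r}\prod_\chi L^*_{\rm alg}(E_\chi,1).
\]
The first product is $\prod_\frakp(1-\alpha_\frakp^{-1})^2$, as in the proof of Lemma \ref{anfact}. The points $P_\chi$ are orthogonal for $h_{\rm NT}$, and their heights over $K$ are $n$ times their heights over $\Q$. Also, the leading coefficient of $L(A,s)$ is the product of those of the $L(E_\chi,s)$. By the definition of $\kappa$, it follows that
\[
g(\one)^{-1}=\prod_{\frakp\mid p}(1-\alpha_\frakp^{-1})^2\cdot L^*_{\rm alg}(A,1).
\]
By Lemma \ref{Delta}(2), and again because $r$ is even, $\Delta\equiv R_p(A)\bmod\frakm^{r+1}$. Hence $L_p(A)=g^{-1}\Delta$ vanishes to order at least $r$, and ${\rm d}^rL_p(A,\one)=g(\one)^{-1}R_p(A)$. This is \eqref{main}, and Theorem \ref{A} is proved. Together with \S\ref{sec:B}, it gives Theorem \ref{B}. \qed

\subsection{Proof of Theorem \ref{Cthm}}
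Minimality comes from the following result \cite[Theorem 4.3]{kl}.

\begin{theo}[Kriz--Li]\label{KL}
Let $E/\Q$ have conductor $N$ and $E(\Q)[2]=0$. Let $k$ be an imaginary quadratic field in which all primes dividing $2N$ split. Let $y_k\in E(k)$ be the Heegner point, and let $\omega$ be the differential that pulls back to the newform of $E$. Suppose that $\frac12|E^{\rm ns}(\mathbf F_2)|\log_\omega(y_k)$ is a $2$-adic unit.

Let $D\equiv1\pmod4$ be squarefree and prime to $N$. Suppose that every prime factor of $D$ splits in $k$ and has Frobenius of order $3$ in $\Q(E[2])$. Then the twist of $E$ by $D$ has analytic rank $1$ over $k$.
\end{theo}

Let $E$ be the curve $y^2+y=x^3+x^2$. Its discriminant is $-43$ and its root number is $-1$. Its mod $p$ representation is surjective for every $p$ \cite[\S5.5]{serre}. The hypotheses of Theorem \ref{KL} hold with $k=\Q(\sqrt{-7})$; see \cite[\S6]{kl}. Indeed $y_k=\pm(0,0)$, $|E(\mathbf F_2)|=5$, and $x(5y_k)=-3/4$, so $\log_\omega(5y_k)$ has $2$-adic valuation $1$.

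The field $\Q(E[2])$ has group $S_3$ and quadratic subfield $\Q(\sqrt{-43})$. For $q\nmid86$, the number $|E(\mathbf F_q)|$ is odd exactly when Frobenius has order $3$. The other conditions on $q_j$ prescribe its Frobenius in $\Q(\sqrt{-1},\sqrt{-7},\sqrt{q_1},\dots,\sqrt{q_{j-1}})$, which is linearly disjoint from $\Q(E[2])$. By Chebotarev's theorem there are infinitely many choices at each step.

Every character $\chi$ of $G$ belongs to a discriminant $D$ as in Theorem \ref{KL}. So $K$ is minimal for $E$. Each $q_j$ splits in $\Q(\sqrt{-43})$, so $\chi(-43)=1$ for all $\chi$. Thus $\Fr_N=c$, and \eqref{X} gives $r=n=2^m\geq64$.

It remains to check (W). Part (1) holds because $E$ is semistable and the representation is surjective. For (2), the primes of $F$ above $p$ split in $K$ because $\Fr_p\neq c$. The primes ramified in $F$ are $q_1,\dots,q_{m-1}$, and they split in $\Q(\sqrt{-q_m})$. The primes above $q_m$ ramify in $K/F$. Part (3) holds because the discriminant has valuation $1$ at $43$.

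So Theorem \ref{B} applies. The ordinary primes of a non-CM curve have density one, which gives the stated density. \qed

\begin{rema}\label{other}
Let $E$ have analytic rank at most $1$ and satisfy (W)(1), and let $q$ be a multiplicative prime at which $E[p]$ ramifies. Grant the density theorem of \cite{oai}. At each step below it is applied to finitely many twists of $E$ and to a set of discriminants of positive density, so minimality can be preserved.

First build a real multiquadratic field $F$ of any degree, with $D_F$ prime to $Np$ and $\chi(N)=-1$ for some character $\chi$ of $F$. Then adjoin an imaginary quadratic field in which $q$ is inert and all other primes dividing $NpD_F$ split. The resulting field $K$ satisfies (W) and has $\Fr_N\notin\{1,c\}$. Hence $r=n/2$, and the whole conjecture holds for $E_K$ once $n\geq128$.
\end{rema}

\end{document}
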